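\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dvol}{dV}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Lo}{\mathring{L}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Energy reduction by cut and paste]{Energy reduction for the fourth order Willmore energy by cut and paste}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the connected sum energy reduction of Wu and Yan \cite{WY} for the fourth order Willmore energy of closed four-dimensional submanifolds of $\bR^n$. The two submanifolds are cut along an annulus and reconnected crosswise. This replaces both the energy identity under inversion and the triharmonic interpolation of the original proof.
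\end{abstract}
\maketitle

\section{Introduction}

The Willmore energy $\mW(f)=\int_\Sigma|H|^2\dvol$ of a closed surface $f:\Sigma^2\to\bR^n$ is conformally invariant, and its least value $4\pi$ is taken by round spheres. Simon \cite{Simon} reduced the existence of minimizers of a given genus to a strict inequality between the infima for different genera. Following a strategy proposed by Kusner \cite{Kusner}, Bauer and Kuwert obtained that inequality from a gluing theorem.

\begin{theorem}[{\cite[Theorem 1.3]{BK}}]
Any two closed immersed surfaces $f_i:\Sigma_i^2\to\bR^n$ other than round spheres have a connected sum $f:\Sigma_1\#\Sigma_2\to\bR^n$ with $\mW(f)<\mW(f_1)+\mW(f_2)-4\pi$.
\end{theorem}

A four-dimensional counterpart of $\mW$ comes from the work of Guven \cite{Guven}, Graham--Reichert \cite{GR} and Zhang \cite{Zhang}. For an immersion $\Phi:\Sigma^4\to\bR^n$ with induced metric $g$, second fundamental form $L$ and mean curvature vector $H=\frac14\tr L$, it is
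\begin{equation*}
\mE_{GR}(\Phi):=\int_\Sigma\left(|\nabla^\perp H|^2-|L^tH|^2+7|H|^4\right)\dvol .
\end{equation*}
This functional is not bounded below \cite{GR,Martino}. One therefore also considers, with $\Lo=L-Hg$ and $\mu,\nu\in\bR$,
\begin{equation}\label{energy}
\mE^{(\mu,\nu)}(\Phi):=\mE_{GR}(\Phi)+\mu\int_\Sigma|\Lo|^4\dvol+\nu\int_\Sigma|\Lo^2|^2\dvol .
\end{equation}
Each of these energies equals $8\pi^2$ on a round sphere. Our purpose is to give a short proof of the main theorem of Wu and Yan \cite[Theorem 1.3]{WY}.

\begin{theorem}[Connected sum energy reduction]\label{main}
Let $\Phi_i:\Sigma_i^4\to\bR^n$, $i=1,2$, be smooth immersions of closed connected manifolds, neither of them a round sphere. For any $\mu,\nu\in\bR$ there is a smooth immersion $\Phi:\Sigma_1\#\Sigma_2\to\bR^n$ with
\begin{equation}\label{reduction}
\mE^{(\mu,\nu)}(\Phi)<\mE^{(\mu,\nu)}(\Phi_1)+\mE^{(\mu,\nu)}(\Phi_2)-8\pi^2 .
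\end{equation}
Moreover, given $\Lambda>0$, a single $\Phi$ works for all $|\mu|,|\nu|\le\Lambda$.
\end{theorem}

Our wording differs from that of \cite{WY} in two places. First, the hypothesis is printed there with a doubled negation; the proof in \cite[Section 8]{WY} uses that both immersions are non-round, as above. Second, $\mu$ and $\nu$ are quantified there after $\Phi$, although the error terms in the proof depend on them. This cannot be taken to mean that one $\Phi$ serves for all $(\mu,\nu)\in\bR^2$, because that statement is false.

\begin{proposition}\label{sharp}
Let $\Phi_1=\Phi_2$ be a stereographic image in $\bR^5$ of the product $\bS^2(1/\sqrt2)\times\bS^2(1/\sqrt2)\subset\bS^5$. No immersion $\Phi:\Sigma_1\#\Sigma_2\to\bR^5$ satisfies \eqref{reduction} for all $(\mu,\nu)\in\bR^2$ simultaneously.
\end{proposition}

The only earlier proof of Theorem \ref{main} known to us is that of \cite{WY}, which is modelled on \cite{BK}. It uses the extrinsic Paneitz operator to show that an inversion centered on the submanifold lowers the energy by $8\pi^2$ per sheet. It then joins the inverted end of $\Phi_1$ to $\Phi_2$ by a triharmonic graph, whose energy is found by solving four $6\times6$ linear systems and expanding four quadratic forms on a degenerating annulus.

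We avoid both steps by keeping the two small balls that a connected sum throws away. Cutting $\Phi_1$ and $\Phi_2$ along an annulus and reconnecting them crosswise produces two closed immersions: the connected sum $\Phi$ and an almost round sphere $\Psi$. The total energy changes only on the annulus. There two cutoff functions suffice, and one application of the divergence theorem shows that the energy drops by a multiple of $\ep^2$, where $\ep$ is the gluing scale. By the Gauss--Bonnet--Chern formula, $\Psi$ carries away at least $8\pi^2-O(\ep^4)$, and \eqref{reduction} follows. No boundary value problem is solved, and multiple points need no separate treatment. Besides classical formulas, the only result we quote is the conformal invariance of $\mE_{GR}$ on closed submanifolds.

Several ideas are borrowed. Inverting one summand, and gaining energy from the pairing of the two trace-free second fundamental forms, goes back to \cite{Kusner,BK}, and to \cite{WY} in dimension four. The Gauss--Bonnet--Chern formula is applied to $\mE_{GR}$ in \cite{Martino} and \cite[Section 3.2]{WY}. Exchanging pieces of two submanifolds is a classical device for minimal surfaces \cite{MY}. Reading off an interaction as a boundary flux is familiar from other gluing problems \cite{Schoen,GV}; see also \cite{MM1,MM2} for connected sum inequalities for the Weyl energy.

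Section \ref{preliminary} collects three elementary lemmas. We construct $\Phi$ and $\Psi$ in Section \ref{construction}, estimate their energy in Section \ref{estimate}, and prove Theorem \ref{main} in Section \ref{conclusion}. Section \ref{complements}, which is not needed for the theorem, proves Proposition \ref{sharp} and recovers the inversion identity of \cite{WY}.

\section{Preliminaries}\label{preliminary}

Fix $\Lambda>0$, let $|\mu|,|\nu|\le\Lambda$, and write $\mE=\mE^{(\mu,\nu)}$. All estimates are uniform in such $(\mu,\nu)$. In an orthonormal frame, $(L^tH)_{\alpha\beta}=\langle L_{\alpha\beta},H\rangle$ and $(\Lo^2)_{\alpha\beta}=\sum_\gamma\langle\Lo_{\alpha\gamma},\Lo_{\gamma\beta}\rangle$. We have $n\ge5$, since no closed four-manifold immerses in $\bR^4$. We identify $\bS^n=\bR^n\cup\{\infty\}$, write $I(z)=z/|z|^2$, and denote by $\bB_r\subset\bR^4$ the open ball of radius $r$ about $0$.

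\subsection{Conformal invariance}
The densities $|\Lo|^4\dvol$ and $|\Lo^2|^2\dvol$ are pointwise invariant under M\"obius transformations. For the remaining term we use the following result.

\begin{theorem}[{\cite[Proposition 4.1 and (1.1)]{GR}}]
If $X$ is an immersion of a closed four-manifold in $\bR^n$, and $T$ is a M\"obius transformation such that $T\circ X$ omits $\infty$, then $\mE_{GR}(T\circ X)=\mE_{GR}(X)$.
\end{theorem}

The image of an immersion $X$ of a closed four-manifold in $\bS^n$ has measure zero. So we may \emph{define} $\mE(X):=\mE(T\circ X)$, where $T$ is any M\"obius transformation such that $T\circ X$ omits $\infty$. This extension of $\mE$ is well defined and M\"obius invariant. If $K$ is a compact domain with $X(K)\subset\bR^n$, then $\mE(X|_K)$ denotes the Euclidean integral \eqref{energy} over $K$.

\begin{lemma}\label{local}
Let $X:M\to\bS^n$ and $X':M'\to\bS^n$ be immersions of closed, possibly disconnected, four-manifolds. Let $K\subset M$ and $K'\subset M'$ be compact domains mapped into $\bR^n$. If $X|_{M\setminus K}$ and $X'|_{M'\setminus K'}$ agree up to a diffeomorphism, then
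\begin{equation*}
\mE(X)-\mE(X')=\mE(X|_K)-\mE(X'|_{K'}).
\end{equation*}
\end{lemma}

\begin{proof}
Choose points $z_j\to\infty$ outside both images, and rotations $T_j\to\Id$ of $\bS^n$ with $T_jz_j=\infty$. The integrals outside $K$ and $K'$ cancel, so
\begin{equation*}
\mE(X)-\mE(X')=\mE(T_j\circ X|_K)-\mE(T_j\circ X'|_{K'}).
\end{equation*}
Now let $j\to\infty$. The convergence on $K$ and $K'$ is smooth.
\end{proof}

\subsection{Almost round and almost flat immersions}

\begin{lemma}\label{sphere}
There is $C=C(n,\Lambda)$ such that every immersion $\Psi:\bS^4\to\bS^n$ satisfies
\begin{equation*}
\mE(\Psi)\ge8\pi^2-C\int_{\bS^4}|\Lo|^4\dvol .
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\Psi$ omits $\infty$. The Gauss equation gives $\Ric=3|H|^2g+2\Lo^tH-\Lo^2$. It also gives $W=O(|\Lo|^2)$ for the Weyl tensor, since the terms containing $H$ are Kulkarni--Nomizu products with $g$. Thus $R=12|H|^2-|\Lo|^2$ and $\mathring{\Ric}=2\Lo^tH+O(|\Lo|^2)$. By the Gauss--Bonnet--Chern formula,
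\begin{align*}
8\pi^2&=\int\left(\tfrac1{48}R^2-\tfrac14|\mathring{\Ric}|^2+\tfrac18|W|^2\right)\dvol\\
&=\int\left(3|H|^4-|\Lo^tH|^2-\tfrac12|H|^2|\Lo|^2+O\big(|H||\Lo|^3+|\Lo|^4\big)\right)\dvol .
\end{align*}
Since $7|H|^4-|L^tH|^2=3|H|^4-|\Lo^tH|^2$, we obtain
\begin{equation*}
\mE(\Psi)-8\pi^2\ge\int\left(\tfrac12|H|^2|\Lo|^2-C_1|H||\Lo|^3-C_1|\Lo|^4\right)\dvol
\end{equation*}
with $C_1=C_1(n,\Lambda)$. Finally, $C_1|H||\Lo|^3\le\frac12|H|^2|\Lo|^2+\frac12C_1^2|\Lo|^4$.
\end{proof}

For maps defined on subsets of $\bR^4$, the symbols $\nabla$ and $\Delta$ denote the flat operators.

\begin{lemma}\label{flat}
Let $A\subset\bR^4$ be a compact annulus. Let $w:A\to\bR^{n-4}$ and $X_\ep:A\to\bR^n$ be smooth, with $X_\ep(x)=(x,\ep w(x))+O(\ep^2)$ in $C^3(A)$. For small $\ep$, the map $X_\ep$ is an immersion with energy density
\begin{equation*}
\left(\tfrac{1}{16}\ep^2|\nabla\Delta w|^2+O(\ep^3)\right)dx .
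\end{equation*}
\end{lemma}

\begin{proof}
We have $g=\Id+O(\ep^2)$ in $C^2$, so $4H=\Delta_gX_\ep=(0,\ep\Delta w)+O(\ep^2)$ in $C^1$. The normal projection differs by $O(\ep)$ from the projection onto $\{0\}\times\bR^{n-4}$. Hence $4\nabla^\perp H=(0,\ep\nabla\Delta w)+O(\ep^2)$. All other terms of the integrand are $O(|L|^4)=O(\ep^4)$.
\end{proof}

\section{Construction of the connected sum}\label{construction}

A closed connected totally umbilic immersion is a round sphere, so each $\Phi_i$ has a point where $\Lo\ne0$. After an isometry of $\bR^n$, a neighborhood of this point is identified with a ball $\bB_\delta$ on which $\Phi_i(y)=(y,\phi_i(y))$, where
\begin{equation*}
\phi_1(y)=p(y)+O(|y|^3),\qquad\phi_2(y)=q(y)+O(|y|^3).
\end{equation*}
Here $p,q:\bR^4\to\bR^{n-4}$ are quadratic forms whose trace-free parts $\mathring p,\mathring q$ are nonzero. Put
\begin{equation*}
u(x):=\frac{p(x)}{|x|^2},\qquad\kappa:=\int_{\bS^3}\langle\mathring p,\mathring q\rangle .
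\end{equation*}

Let $\rho\ge2$ and $A:=\{x\in\bR^4:(3\rho)^{-1}\le|x|\le3\rho\}$. The number $\rho$ stays fixed as $\ep\to0$, and the constants in $O(\ep^k)$ may depend on it. For $0<\ep<\delta/(3\rho)$ consider the immersions
\begin{equation*}
F:=I\circ(\ep^{-1}\Phi_1):\Sigma_1\to\bS^n,\qquad G:=\ep^{-1}\Phi_2:\Sigma_2\to\bS^n .
\end{equation*}
They have the same energies as $\Phi_1$ and $\Phi_2$. Regard $A$ as a subset of $\Sigma_1$ through $y=\ep x/|x|^2$, and as a subset of $\Sigma_2$ through $y=\ep x$. Its complement in $\Sigma_i$ consists of the ball $D_i=\bB_{\ep/(3\rho)}$ and of $U_i=\Sigma_i\setminus\overline{\bB}_{3\rho\ep}$. Listing the pieces from the inner side of $A$ to the outer side, we have
\begin{equation*}
\Sigma_1=U_1\cup A\cup D_1,\qquad\Sigma_2=D_2\cup A\cup U_2 .
\end{equation*}
Set $\psi(x):=\ep^{-1}\phi_1(\ep x/|x|^2)$. By Taylor's theorem $\psi=\ep|x|^{-4}p+O(\ep^2)$, and
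\begin{equation}\label{FG}
F=\frac{(x,|x|^2\psi)}{1+|x|^2|\psi|^2}=(x,\ep u)+O(\ep^2),\qquad G=(x,\ep q)+O(\ep^2),
\end{equation}
all in $C^3(A)$.

Now reconnect the pieces crosswise, forming
\begin{equation*}
\Sigma_1\#\Sigma_2=U_1\cup A\cup U_2,\qquad\bS^4=D_2\cup A\cup D_1 .
\end{equation*}
Fix $\eta\in C_c^\infty(\bB_2)$ with $\eta=1$ on $\bB_1$, and let $\xi(x):=\eta(\rho x)$ and $\zeta(x):=1-\eta(x/\rho)$. On $A$ define
\begin{equation*}
\Psi:=\xi G+\zeta F+(1-\xi-\zeta)\,(x,0),\qquad\Phi:=F+G-\Psi .
\end{equation*}
Then $(\Phi,\Psi)=(F,G)$ near the inner boundary of $A$, and $(\Phi,\Psi)=(G,F)$ near the outer boundary. Using $F$ on $U_1,D_1$ and $G$ on $U_2,D_2$, we therefore obtain smooth maps
\begin{equation*}
\Phi:\Sigma_1\#\Sigma_2\to\bS^n,\qquad\Psi:\bS^4\to\bS^n .
\end{equation*}
Let $f:=\xi q+\zeta u$, a smooth map on all of $\bR^4$. By \eqref{FG}, in $C^3(A)$,
\begin{equation}\label{PhiPsi}
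\Psi=(x,\ep f)+O(\ep^2),\qquad\Phi=\big(x,\ep(u+q-f)\big)+O(\ep^2).
\end{equation}
In particular, $\Phi$ and $\Psi$ are immersions when $\ep$ is small.

\section{Energy estimate}\label{estimate}

To leading order, the change of energy is expressed by the bilinear form
\begin{equation*}
\mB(v,w):=\int_{\bR^4\setminus\{0\}}\langle\nabla\Delta v,\nabla\Delta w\rangle\,dx .
\end{equation*}
We need only two of its values.

\begin{lemma}\label{bilinear}
We have $\mB(f,f)\le C\rho^{-2}$ with $C$ independent of $\rho$, and $\mB(u,f)=384\kappa$.
\end{lemma}

\begin{proof}
The maps $q$ and $u$ are homogeneous of degrees $2$ and $0$. Hence $|\nabla\Delta f|$ is at most $C\rho$ for $|x|\le2/\rho$, at most $C|x|^{-3}$ for $|x|\ge\rho$, and zero in between. Integration gives the first claim.

Write $x=r\theta$ with $\theta\in\bS^3$, and let $Y(\theta)=\mathring p(\theta)$. This is a spherical harmonic of degree two, so it has mean zero and $\Delta(r^kY)=(k-2)(k+4)r^{k-2}Y$. Since $u-Y$ is constant, on $\bR^4\setminus\{0\}$ we have
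\begin{equation*}
\Delta u=-8r^{-2}Y,\qquad\Delta^2u=64r^{-4}Y,\qquad\Delta^3u=0 .
\end{equation*}
Therefore $\langle\nabla\Delta u,\nabla\Delta f\rangle$ is the divergence of the vector field
\begin{equation*}
V=\langle\Delta f,\nabla\Delta u\rangle-\langle\nabla f,\Delta^2u\rangle+\langle f,\nabla\Delta^2u\rangle ,
\end{equation*}
where the inner products are taken in $\bR^{n-4}$. At infinity $V=O(r^{-5})$, so its flux through large spheres tends to zero. For $r<1/\rho$ we have $f=r^2q(\theta)$, and the outward flux through $\partial\bB_r$ is
\begin{equation*}
\int_{\bS^3}\langle16\Delta q-128q-256q,\,Y\rangle=-384\kappa ,
\end{equation*}
because $\Delta q$ and $q-\mathring q$ are constant on $\bS^3$. The divergence theorem gives the second claim.
\end{proof}

\begin{lemma}\label{balance}
For fixed $\rho$, as $\ep\to0$,
\begin{equation*}
\mE(\Phi)\le\mE(\Phi_1)+\mE(\Phi_2)-8\pi^2+\frac{\ep^2}{8}\big(\mB(f,f)-\mB(u,f)\big)+O(\ep^3).
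\end{equation*}
\end{lemma}

\begin{proof}
The disjoint unions $\Phi\sqcup\Psi$ and $F\sqcup G$ agree outside the two copies of $A$. Apply Lemma \ref{local} to them, and then Lemma \ref{flat} to \eqref{FG} and \eqref{PhiPsi}. As $\nabla\Delta q=0$, we get
\begin{align*}
&\mE(\Phi)+\mE(\Psi)-\mE(\Phi_1)-\mE(\Phi_2)\\
&\qquad=\frac{\ep^2}{16}\int_A\left(|\nabla\Delta(u-f)|^2+|\nabla\Delta f|^2-|\nabla\Delta u|^2\right)dx+O(\ep^3)\\
&\qquad=\frac{\ep^2}{8}\int_A\langle\nabla\Delta(f-u),\nabla\Delta f\rangle\,dx+O(\ep^3).
\end{align*}
Outside $A$ either $f=q$ or $f=u$, so the last integrand vanishes there. The last integral is thus $\mB(f,f)-\mB(u,f)$.

It remains to bound $\mE(\Psi)$ from below. On $A$, the second fundamental form of $\Psi$ is $O(\ep)$ by \eqref{PhiPsi}. On $D_i$, the density $|\Lo|^4\dvol$ of $\Psi$ equals that of the fixed immersion $\Phi_i$, and $D_i$ is a ball of radius $O(\ep)$. So $\int_{\bS^4}|\Lo|^4\dvol=O(\ep^4)$, and Lemma \ref{sphere} gives $\mE(\Psi)\ge8\pi^2-O(\ep^4)$.
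\end{proof}

\section{Proof of the main result}\label{conclusion}

We still have to arrange that $\kappa>0$. The next lemma corresponds to \cite[Lemma 8.1]{WY}; we prove it with Chebyshev's sum identity.

\begin{lemma}\label{rotation}
After applying suitable elements of $SO(4)\times O(n-4)$ to $\Phi_1$ and to $\Phi_2$, we have $\kappa>0$.
\end{lemma}

\begin{proof}
Let $P_j$ and $Q_j$, $1\le j\le n-4$, be the trace-free symmetric matrices of the components of $\mathring p$ and $\mathring q$. The formula
$\int_{\bS^3}x_ax_bx_cx_d=\frac{\pi^2}{12}(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$
gives $\kappa=\frac{\pi^2}6\sum_j\tr(P_jQ_j)$.

Permute the normal coordinates of each immersion so that $P_1\ne0$ and $Q_1\ne0$. Rotate the tangent plane of each so that $P_1$ and $Q_1$ are diagonal, with entries $a_1\ge\dots\ge a_4$ and $b_1\ge\dots\ge b_4$. Both traces vanish, so
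\begin{equation*}
4\tr(P_1Q_1)=\sum_{k<l}(a_k-a_l)(b_k-b_l)\ge(a_1-a_4)(b_1-b_4)>0 .
\end{equation*}
Finally, for each $j\ge2$ with $\tr(P_jQ_j)<0$, reverse the $j$th normal coordinate of $\Phi_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Position $\Phi_1$ and $\Phi_2$ as in Lemma \ref{rotation}. By Lemma \ref{bilinear} we can fix $\rho$ so large that $\mB(f,f)<\mB(u,f)$. For sufficiently small $\ep$, Lemma \ref{balance} then gives \eqref{reduction} for all $|\mu|,|\nu|\le\Lambda$. A M\"obius transformation moves the image of $\Phi$ into $\bR^n$ without changing its energies.

The orientations of the two charts $\bB_\delta$ can be chosen freely at the start, and Lemma \ref{rotation} preserves them. So for oriented $\Sigma_i$, both $\Sigma_1\#\Sigma_2$ and $\Sigma_1\#\overline{\Sigma}_2$ are obtained.
\end{proof}

\section{Two complements}\label{complements}

\subsection{Dependence on the parameters}

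\begin{lemma}\label{rigid}
Let $X:M^4\to\bR^5$ be a closed oriented immersed hypersurface with $\Lo^2=\frac14|\Lo|^2g$. Then $\mE^{(1/16,0)}(X)=4\pi^2\chi(M)$.
\end{lemma}

\begin{proof}
Regard $L$ and $H$ as scalar valued. By hypothesis the principal curvatures are $a,a,b,b$, where $a=H+\lambda$, $b=H-\lambda$ and $\lambda=\frac12|\Lo|$. On the open set $\{\lambda>0\}$ take a local orthonormal eigenframe $e_1,\dots,e_4$. Then
\begin{equation*}
\nabla_kL_{ij}=e_k(a)\delta_{ij}\quad(i,j\le2),\qquad\nabla_kL_{ij}=e_k(b)\delta_{ij}\quad(i,j\ge3).
\end{equation*}
By the Codazzi equation $\nabla L$ is totally symmetric. So these formulas give all its components, and they force $e_1(a)=e_2(a)=e_3(b)=e_4(b)=0$. Hence
\begin{equation*}
|\nabla L|^2=6\left(|\nabla a|^2+|\nabla b|^2\right)=24|\nabla H|^2 .
\end{equation*}
In the interior of $\{\lambda=0\}$, the Codazzi equation gives $\nabla L=0$. By continuity, $|\nabla L|^2=24|\nabla H|^2$ everywhere.

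Pair Simons' identity $\Delta_g L=4\nabla^2H+4HL^2-|L|^2L$ with $L$ and integrate by parts. This gives
\begin{equation*}
\int_M\left(|\nabla L|^2-16|\nabla H|^2\right)=\int_M\left(|L|^4-4H\tr L^3\right)=-4\int_Mab(a-b)^2 ,
\end{equation*}
and so $\int_M|\nabla H|^2=-2\int_M\lambda^2(H^2-\lambda^2)$. Therefore
\begin{equation*}
\mE^{(1/16,0)}(X)=\int_M\left(|\nabla H|^2-4H^2\lambda^2+3H^4+\lambda^4\right)=3\int_M(H^2-\lambda^2)^2 .
\end{equation*}
The right side is $3\int_M\det L$, which equals $4\pi^2\chi(M)$ by the Gauss--Bonnet theorem for hypersurfaces.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Suppose that $\Phi$ satisfies \eqref{reduction} for all $(\mu,\nu)$. The difference of the two sides is an affine function on $\bR^2$ that never vanishes, so it is constant. Thus the conformal invariant
\begin{equation*}
J:=\int\left(|\Lo^2|^2-\tfrac14|\Lo|^4\right)\dvol=\int\big|\Lo^2-\tfrac14|\Lo|^2g\big|^2\dvol
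\end{equation*}
satisfies $J(\Phi)=J(\Phi_1)+J(\Phi_2)$. The given product has principal curvatures $1,1,-1,-1$ in $\bS^5$, so $J(\Phi_i)=0$, and hence $J(\Phi)=0$. Lemma \ref{rigid} now applies to all three immersions. Since $\chi(\Sigma_1\#\Sigma_2)=\chi(\Sigma_1)+\chi(\Sigma_2)-2$, the two sides of \eqref{reduction} are equal at $(\mu,\nu)=(1/16,0)$, a contradiction.
\end{proof}

\subsection{The energy identity under inversion}
We did not use \cite[Theorem 1.4]{WY}, but it also follows from Lemmas \ref{local} and \ref{flat}.

\begin{proposition}
Let $X:M^4\to\bR^n$ be a closed immersion, and let $m=\operatorname{card}X^{-1}(0)$. The Euclidean energy density of $I\circ X$ is integrable over $M\setminus X^{-1}(0)$, with integral $\mE(X)-8\pi^2m$.
\end{proposition}

\begin{proof}
Near each point of $X^{-1}(0)$, write $X$ as the graph of a map $\phi(y)$ over its tangent plane. Define $X_\ep$ by replacing each $\phi$ with $(1-\eta(y/\ep))\phi$. Outside a compact domain, $I\circ X_\ep$ agrees with a disjoint union of $m$ planes. Each plane has zero Euclidean density and closes up to a round sphere in $\bS^n$. By Lemma \ref{local}, the proposition holds for $X_\ep$.

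The density is scale invariant. So the computation \eqref{FG} and Lemma \ref{flat} show that, for each of $X$, $X_\ep$, $I\circ X$ and $I\circ X_\ep$, its absolute value has integral $O(\ep^2)$ over $\{\ep\le|y|\le2\ep\}$. Summing over dyadic annuli gives the integrability, and letting $\ep\to0$ gives the identity.
\end{proof}

\begin{thebibliography}{MM26}

\bibitem[BK03]{BK}
M. Bauer and E. Kuwert, \emph{Existence of minimizing Willmore surfaces of prescribed genus}, Int. Math. Res. Not. (2003), no. 10, 553--576.

\bibitem[GR20]{GR}
C. R. Graham and N. Reichert, \emph{Higher-dimensional Willmore energies via minimal submanifold asymptotics}, Asian J. Math. \textbf{24} (2020), 571--610. Numbering as in arXiv:1704.03852.

\bibitem[GV16]{GV}
M. J. Gursky and J. A. Viaclovsky, \emph{Critical metrics on connected sums of Einstein four-manifolds}, Adv. Math. \textbf{292} (2016), 210--315.

\bibitem[Guv05]{Guven}
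J. Guven, \emph{Conformally invariant bending energy for hypersurfaces}, J. Phys. A \textbf{38} (2005), 7943--7955.

\bibitem[Kus96]{Kusner}
R. Kusner, \emph{Estimates for the biharmonic energy on unbounded planar domains, and the existence of surfaces of every genus that minimize the squared-mean-curvature integral}, in Elliptic and Parabolic Methods in Geometry, A K Peters, 1996, 67--72.

\bibitem[MM25]{MM1}
A. Malchiodi and F. Malizia, \emph{Weyl energy and connected sums of four-manifolds}, arXiv:2505.17752.

\bibitem[MM26]{MM2}
A. Malchiodi and F. Malizia, \emph{Decreasing Weyl's energy by connected sums with locally conformally flat manifolds}, arXiv:2604.17547.

\bibitem[Mar23]{Martino}
D. Martino, \emph{A duality theorem for a four dimensional Willmore energy}, arXiv:2308.11433.

\bibitem[MY82]{MY}
W. H. Meeks III and S.-T. Yau, \emph{The classical Plateau problem and the topology of three-dimensional manifolds}, Topology \textbf{21} (1982), 409--442.

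\bibitem[Sch84]{Schoen}
R. Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. \textbf{20} (1984), 479--495.

\bibitem[Sim93]{Simon}
L. Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. \textbf{1} (1993), 281--326.

\bibitem[WY25]{WY}
N. Wu and Z. Yan, \emph{Energy reduction for Fourth order Willmore energy}, arXiv:2504.08105.

\bibitem[Zha21]{Zhang}
Y. Zhang, \emph{Graham--Witten's conformal invariant for closed four dimensional submanifolds}, J. Math. Study \textbf{54} (2021), 200--226.

\end{thebibliography}

\end{document}
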